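\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\ML}{ML}
\newcommand{\To}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert_{\mathbf{T}}}

\title[The Peres--Schlag logarithm]{Shifted covers and the Lonely Runner problem: \\ The Peres--Schlag bound is sharp for unions of lacunary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Schlag proved that if a sequence of positive integers satisfies $v_{j+r}\geqslant 2v_j$ for all $j$, then there is a time at which the runners with speeds $v_j$ are all at distance $\gg 1/(r\log r)$ from the origin. The extremal example for the Lonely Runner Conjecture gives an upper bound of only $1/(r+1)$. We show that the logarithm is necessary, and that the optimal gap of loneliness is
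$$\frac{1+o(1)}{2e\,r\log_2 r}.$$
We also show that their bound $\eps/\log(1/\eps)$ for sequences with growth rate $1+\eps$ has the right order of magnitude as soon as this rate is measured over $\eps^{-\eta}$ consecutive steps, for any fixed $\eta\in(0,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that several runners leave the origin of the circle $\To=\mathbf{R}/\mathbf{Z}$ together, each with her own constant speed, while one more runner stays behind. How far from all the others can the stationary runner be guaranteed to get? Write $\nm{x}$ for the distance from $x$ to $\mathbf{Z}$. For a finite set of speeds $V\subset\mathbf{N}$, the quantity in question is the \emph{maximum loneliness}
$$\ML(V):=\max_{t\in\To}\,\min_{v\in V}\nm{tv}.$$
The central problem about it goes back to Wills \cite{wills} and Cusick \cite{cusick}.

\begin{conjecture}[Lonely Runner Conjecture]\label{conj:lrc}
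Every set $V$ of $n$ positive integers has $\ML(V)\geqslant\frac1{n+1}$.
\end{conjecture}

Equality holds for $V=\{1,\dots,n\}$. A full account of the problem is given in the survey \cite{survey}. For large $n$, progress has been of two kinds.

\par\textbf{(I) Arbitrary speeds:} The union bound gives $\ML(V)\geqslant\frac1{2n}$. Following work of Tao \cite{tao}, Bedert \cite{bedert} improved this to $\frac1{2n}+n^{-5/3-o(1)}$. A recent preprint of Hu and Jing, reported in \cite{beker}, obtains $\frac{1+c}{2n}$ for an absolute constant $c>0$.

\par\textbf{(II) Lacunary speeds:} If the speeds grow geometrically, then $\ML(V)$ has a lower bound which does not depend on $n$ at all. What matters is then the number of speeds of comparable size, which we measure as follows.

\begin{definition}
Let $r\in\mathbf{N}$ and $R>1$. A set of positive integers $v_1<v_2<\cdots$ is \emph{$(r,R)$-lacunary} if $v_{j+r}\geqslant Rv_j$ whenever both sides are defined. We write $\kappa(r,R)$ for the infimum of $\ML(V)$ over all finite nonempty $(r,R)$-lacunary sets $V$.
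\end{definition}

Thus a set is $(r,R)$-lacunary exactly when it is a union of $r$ lacunary sets of ratio $R$, or again, when no interval $[x,Rx)$ contains more than $r$ of its elements. The study of these quantities also belongs to Diophantine approximation, where it originates in a question of Erd\H{o}s \cite{erdos}. Katznelson \cite{katznelson} connected it to the chromatic numbers of Cayley graphs on $\mathbf{Z}$, and proved that $\kappa(1,1+\eps)\gg\eps^2/\log(1/\eps)$. Peres and Schlag \cite{ps} then used the Lov\'asz local lemma to show that
\begin{equation}\label{eq:ps}
\kappa(r,2)\gg\frac1{r\log r}\qquad(r\geqslant2),
\end{equation}
and deduced from this that $\kappa(1,1+\eps)\gg\eps/\log(1/\eps)$. Dubickas \cite{dubickas} applied their method to confirm Conjecture \ref{conj:lrc} for slowly growing lacunary sets.

In the other direction, the set $\{1,\dots,r\}$ shows that $\kappa(r,2)\leqslant\frac1{r+1}$. This leaves a gap of a factor $\log r$. It is tempting to regard the logarithm as an artefact of the local lemma. Removing it would give a local form of the Lonely Runner Conjecture, up to a constant factor, in which $n$ is replaced by the largest number of speeds in a dyadic interval. Our main result shows that this local form is false, and finds the exact asymptotics.

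\begin{theorem}\label{th:main}
Fix $R>1$. Then, as $r\to\infty$,
$$\kappa(r,R)=\big(1+o(1)\big)\frac{\log R}{2e\,r\log r}.$$
\end{theorem}

The sets which prove the upper bound consist of tight clusters of about $r$ speeds. Our second result shows that the logarithm survives when the speeds are required to be spread much more evenly.

\begin{theorem}\label{th:fine}
Fix $\eta\in(0,1)$. For all sufficiently small $\eps>0$, and with $r=\lfloor\eps^{-\eta}\rfloor$,
$$\kappa\big(r,(1+\eps)^r\big)\asymp_\eta\frac{\eps}{\log(1/\eps)}.$$
\end{theorem}

Both theorems carry over to infinite sequences. The lower bounds do so by compactness. For the upper bounds, one takes a union of rapidly growing dilates of a finite example. For instance, there is an infinite sequence with $v_{j+r}>2v_j$ for all $j$ such that
$$\liminf_{j\to\infty}\nm{tv_j}\leqslant\frac{1+o(1)}{2e\,r\log_2r}\qquad\text{for \emph{every} real }t.$$

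We should be clear about what is not proved here. We do not improve the bound in (I) for arbitrary speeds. Nor do we decide whether the logarithm is needed for $\kappa(1,1+\eps)$, which is the endpoint $\eta=0$ of Theorem \ref{th:fine}. The new content of both theorems is the upper bound. The lower bound is the argument of Peres and Schlag with its constant optimised.

\section{Overview of the proof}\label{sec:overview}

An upper bound $\ML(V)\leqslant\delta$ says that the Bohr sets $\{t:\nm{tv}\leqslant\delta\}$, $v\in V$, cover the circle. Such covers are hard to design, because the frequencies must be distinct and every Bohr set is centred at zero. We begin by dropping both restrictions.

\begin{definition}
A \emph{shifted $\delta$-cover} is a finite list of pairs $(a_1,\theta_1),\dots,(a_m,\theta_m)$, with rational \emph{speeds} $0<a_1\leqslant\dots\leqslant a_m$ and real \emph{shifts} $\theta_i$, such that for every $x\in\mathbf{R}$ there is an $i$ with $\nm{a_ix-\theta_i}\leqslant\delta$. The cover is \emph{$(r,R)$-lacunary} if $a_{i+r}\geqslant Ra_i$ for all $i\leqslant m-r$.
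\end{definition}

When one counts the total number of runners, this relaxation changes the problem. Shifts alone make Conjecture \ref{conj:lrc} false \cite{bcs,poliakova}, and with repeated speeds the union bound is sharp. Our first step is to show that for the local count the relaxation makes no difference.

\begin{proposition}\label{prop:transfer}
If there is an $(r,R)$-lacunary shifted $\delta$-cover, then $\kappa(r,R)\leqslant\delta$. More precisely, for every $\gamma>0$ there is a finite set $V=\{v_1<v_2<\cdots\}\subset\mathbf{N}$ with $v_{j+r}>Rv_j$ for all $j$ and $\ML(V)\leqslant\delta+\gamma$.
\end{proposition}

The idea is that on a short interval of times $t$, a runner of speed $ah+k$ with $h$ large behaves like a runner of speed $a$, observed at time $ht$, with the almost constant shift $kt$. Each short interval needs its own copy of the cover. These copies can be placed at widely separated scales, so that their number does not affect lacunarity.

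With repeated speeds and arbitrary shifts, the runners of one speed can cover any set that is defined by a window of about $\log_2(1/\delta)$ consecutive binary digits of $x$. The number of runners needed is proportional to the measure of the set. So we want digit patterns of small measure which cannot all be avoided. We find them by marking some digits, with a probability that slowly falls from $1$ to $0$, and looking at the last mark.

\begin{proposition}\label{prop:cover}
Fix $R>1$ and $\gamma>0$. For all sufficiently large $r$, there is an $(r,R)$-lacunary shifted $\delta$-cover with
$$\delta=(1+\gamma)\frac{\log R}{2e\,r\log r}.$$
If $R=2$, then all its speeds may be taken to be of the form $2^i$ with $i\in\mathbf{Z}$.
\end{proposition}

For Theorem \ref{th:fine} we have to break up the repeated speeds. We do so by splitting each shifted Bohr set along a covering system of congruences with smooth moduli. Recall that an integer is \emph{$y$-smooth} if it has no prime factor larger than $y$.

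\begin{proposition}\label{prop:split}
Let $M,N,r\in\mathbf{N}$ and $y\geqslant2$. Let $\mathcal S$ be the set of $y$-smooth integers in $(N,2N]$, and assume that
\begin{equation}\label{eq:capacity}
r\sum_{d\in\mathcal S}\frac1d\geqslant M+y\log(2N).
\end{equation}
Suppose that there is a shifted $\delta$-cover whose speeds are of the form $2^i$ with $i\in\mathbf{Z}$, each occurring at most $M$ times. Then there is an $(r,1+\frac1{2N})$-lacunary shifted $(\delta/N)$-cover.
\end{proposition}

Finally, the matching lower bound is proved in the Appendix.

\begin{proposition}\label{prop:lower}
Fix $R>1$. Then $\kappa(r,R)\geqslant(1-o(1))\frac{\log R}{2e\,r\log r}$ as $r\to\infty$.
\end{proposition}

We now deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Propositions \ref{prop:transfer}, \ref{prop:cover} and \ref{prop:lower}]
By Propositions \ref{prop:transfer} and \ref{prop:cover}, for every fixed $\gamma>0$ and all large $r$ we have $\kappa(r,R)\leqslant(1+\gamma)\log R/(2e\,r\log r)$. Proposition \ref{prop:lower} gives the reverse inequality.
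\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fine}, assuming Propositions \ref{prop:transfer}--\ref{prop:lower}]
For the lower bound, put $r':=r\lceil1/(r\eps)\rceil$, so that $1/\eps\leqslant r'\leqslant2/\eps$. An $(r,(1+\eps)^r)$-lacunary set satisfies $v_{j+r'}\geqslant(1+\eps)^{r'}v_j\geqslant2v_j$. By Proposition \ref{prop:lower},
$$\kappa\big(r,(1+\eps)^r\big)\geqslant\kappa(r',2)\gg\frac{\eps}{\log(1/\eps)}.$$

For the upper bound, put $N:=\lfloor1/(3r\eps)\rfloor$ and $y:=N^{\eta/2}$. As $\eps\to0$, we have $N\to\infty$ and $y\log(2N)=o(r)$. By \eqref{eq:dickman} below, there is a constant $c=c(\eta)>0$ such that $\sum_{d\in\mathcal S}1/d\geqslant c$ for all small $\eps$. Hence \eqref{eq:capacity} holds with $M:=\lfloor cr/2\rfloor$.

Apply Proposition \ref{prop:cover} with $R=2$, with $\gamma=1$, and with $M$ in place of $r$. This gives a shifted $\delta$-cover with $\delta\leqslant1/(M\log M)$, whose speeds are powers of two occurring at most $M$ times each. Propositions \ref{prop:split} and \ref{prop:transfer} now yield
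$$\kappa\Big(r,1+\frac1{2N}\Big)\leqslant\frac1{NM\log M}\ll_\eta\frac{\eps}{\log(1/\eps)}.$$
It remains to note that $\kappa(r,R)$ is nondecreasing in $R$, and that $(1+\eps)^r\leqslant e^{1/(3N)}\leqslant1+\frac1{2N}$.
\end{proof}

\section{Notation and prerequisites}

We write $f\ll g$ or $f=O(g)$ if $|f|\leqslant Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Subscripts record the parameters on which $C$ may depend. Logarithms are natural unless a base is shown. The fractional part of $x$ is $\{x\}$, and $|E|$ is the Lebesgue measure of a set $E\subset\mathbf{R}$.

We use two classical facts. The first is Kronecker's theorem: if $t$ is irrational, then the points $kt$ with $k\geqslant k_0$ are dense in $\To$, for every $k_0$. The second is Dickman's theorem \cite[Chapter III.5]{tenenbaum}, which is needed only for Theorem \ref{th:fine}. It implies that for fixed $\alpha\in(0,1)$ and $N\to\infty$,
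\begin{equation}\label{eq:dickman}
\#\{d\in(N,2N]:d\text{ is $N^\alpha$-smooth}\}=\big(\rho(1/\alpha)+o(1)\big)N,
\end{equation}
where $\rho$ is Dickman's function, which is strictly positive.

\section{Removing shifts and repeated speeds}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $(a_i,\theta_i)_{i\leqslant m}$ be the given cover. Multiplying all the speeds by a common factor preserves the covering property and lacunarity, so we may assume that the $a_i$ are positive integers. We may also assume that $\gamma<1$.

Put $L:=\lfloor1/\gamma\rfloor!$, and consider the compact set
$$K:=\{t\in\To:\nm{Lt}\geqslant\gamma\}.$$
The times outside $K$ will be dealt with by the single speed $L$.

Let $t\in K$. Then $t$ is irrational, or else it is rational with reduced denominator greater than $1/\gamma$. In both cases, every open arc of radius $\gamma$ contains $kt$ for infinitely many $k\in\mathbf{N}$. We can therefore choose positive integers $k_1(t),\dots,k_m(t)$ with
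$$k_{i+1}(t)>Rk_i(t)\quad(1\leqslant i<m),\qquad\nm{k_i(t)t+\theta_i}<\gamma\quad(1\leqslant i\leqslant m).$$
The set
$$U_t:=\{s\in\To:\nm{k_i(t)s+\theta_i}<\gamma\text{ for all }i\leqslant m\}$$
is an open neighbourhood of $t$. For $h\in\mathbf{N}$, define the block
$$V_t(h):=\{a_ih+k_i(t):1\leqslant i\leqslant m\}.$$
Whatever the value of $h$, this block has the following two properties.
\begin{itemize}
\item[(i)] The numbers $a_ih+k_i(t)$ are strictly increasing in $i$, and
$$a_{i+r}h+k_{i+r}(t)>R\big(a_ih+k_i(t)\big)\qquad(i\leqslant m-r).$$
\item[(ii)] For every $s\in U_t$ there is a $v\in V_t(h)$ with $\nm{vs}<\delta+\gamma$.
\end{itemize}
Property (i) follows from $a_{i+1}\geqslant a_i$, $a_{i+r}\geqslant Ra_i$ and $k_{i+1}(t)>Rk_i(t)$. For (ii), apply the covering property at $x=hs$ to find an $i$ with $\nm{a_ihs-\theta_i}\leqslant\delta$. Then
$$\nm{(a_ih+k_i(t))s}\leqslant\nm{a_ihs-\theta_i}+\nm{k_i(t)s+\theta_i}<\delta+\gamma.$$

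The sets $U_t$ do not depend on $h$. By compactness, there are $t_1,\dots,t_J\in K$ such that $K\subset U_{t_1}\cup\dots\cup U_{t_J}$. Only now do we choose $h_1,\dots,h_J$. We do so one at a time, taking $h_j$ larger than $RL$ and larger than $R$ times every element of the blocks $V_{t_1}(h_1),\dots,V_{t_{j-1}}(h_{j-1})$. Let
$$V:=\{L\}\cup V_{t_1}(h_1)\cup\dots\cup V_{t_J}(h_J),$$
where we regard $\{L\}$ as one more block.

Consider two elements of $V$ that are $r$ places apart in increasing order. If they lie in the same block, their ratio exceeds $R$ by (i). If they lie in different blocks, it exceeds $R$ by the choice of the $h_j$. Finally, every $s\notin K$ has $\nm{Ls}<\gamma$, and every $s\in K$ is covered by (ii). Hence $\ML(V)\leqslant\delta+\gamma$.
\end{proof}

\begin{rmk*}
The proposition holds for $r=1$ as well. So the optimal constant $\kappa(1,1+\eps)$ in the problem of Erd\H{o}s is the same as in the inhomogeneous problem, in which each speed comes with its own arbitrary shift.
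\end{rmk*}

\section{Shifted covers with few runners at each scale}

In this section we prove Proposition \ref{prop:cover}. We first construct the unavoidable digit patterns. Given integers $B,k\geqslant2$, a \emph{cell} is an interval $[cB^{-k},(c+1)B^{-k})$ with $c\in\{0,\dots,B^k-1\}$.

\begin{lemma}\label{lem:mark}
Let $B,k\geqslant2$ be integers, and put
$$T:=\frac{B^k}{k}\Big(1-\frac1k\Big)^{k-1}e^{k^2/B}.$$
There are sets $P_0,\dots,P_{B-1}\subset[0,1)$, each a union of at most $T$ cells, such that every $x\in\mathbf{R}$ satisfies $\{B^jx\}\in P_j$ for some $j$.
\end{lemma}

\begin{proof}
A cell is specified by the first $k$ base-$B$ digits $c_0,\dots,c_{k-1}$ of its points. Let $P_j$ be the union of the cells with
$$c_0\geqslant j\qquad\text{and}\qquad c_i<j+i\quad(1\leqslant i\leqslant k-1).$$
The number of these cells is
$$(B-j)\prod_{i=1}^{k-1}\min(B,j+i)\leqslant(B-j)(j+k)^{k-1}\leqslant(k-1)^{k-1}\Big(\frac{B+k}{k}\Big)^k\leqslant T.$$
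Here the middle step is the AM--GM inequality, applied to $B-j$ and $k-1$ copies of $(j+k)/(k-1)$.

Now let $x\in\mathbf{R}$, and put $x_j:=\lfloor B\{B^jx\}\rfloor\in\{0,\dots,B-1\}$ for $j\geqslant0$. The first $k$ digits of $\{B^jx\}$ are $x_j,\dots,x_{j+k-1}$. Call the index $j$ \emph{marked} if $x_j\geqslant j$. The index $0$ is marked, and no index $j\geqslant B$ is. If $j$ is the last marked index, then $\{B^jx\}\in P_j$.
\end{proof}

\begin{rmk*}
Lemma \ref{lem:mark} has well-known relatives. Mykkeltveit \cite{mykkeltveit} constructed unavoidable sets of words of length $k$ with density about $1/k$. A mark followed by $k-1$ unmarked symbols is the standard construction of a non-overlapping code, whose density is about $1/(ek)$; see \cite{blackburn}. The same constant appears in Shearer's proof that the local lemma is sharp \cite{shearer}, and in the work of Liggett, Schonmann and Stacey on finitely dependent processes \cite{lss}. We let the pattern depend on $j$ in order to make it unavoidable at this smaller density.
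\end{rmk*}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $\delta$ be as in the statement. All asymptotic notation refers to $r\to\infty$ with $R$ and $\gamma$ fixed. Put
$$\ell:=\log(1/\delta)=(1+o(1))\log r,\qquad B:=2^{\lfloor\sqrt\ell\rfloor},\qquad k:=\Big\lfloor\frac{\ell}{\log B}\Big\rfloor-3.$$
Then $k\to\infty$ and $k^2/B\to0$. With $T$ as in Lemma \ref{lem:mark}, we have
\begin{equation}\label{eq:parameters}
k\log B=(1+o(1))\ell,\qquad\delta B^{k+2}\leqslant\frac1B,\qquad T=(1+o(1))\frac{B^k}{ek}.
\end{equation}

We will share the cells of each $P_j$ among several speeds. Define integers $d_1:=B$ and $d_{s+1}:=\lceil Rd_s\rceil$, and let $b$ be the largest index with $d_b\leqslant B^2/R$. By induction, $R^{s-1}B\leqslant d_s\leqslant R^{s-1}\big(B+\frac1{R-1}\big)-\frac1{R-1}$, so that
\begin{equation}\label{eq:b}
b=\frac{\log B}{\log R}+O_R(1).
\end{equation}
The speeds of the cover will be
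$$a_{j,s}:=\frac{B^j}{d_s}\qquad(0\leqslant j<B,\ 1\leqslant s\leqslant b).$$
Any two of these differ by a factor of at least $R$. For equal $j$ this holds because $d_{s+1}\geqslant Rd_s$, and for different $j$ because $RB^{j-2}\leqslant a_{j,s}\leqslant B^{j-1}$. If $R=2$, then they are all powers of two.

For each $j$, distribute the cells of $P_j$ among the indices $s\in\{1,\dots,b\}$, giving at most $T/b+1$ cells to each. Let $I$ be a cell of $P_j$ that is given to $s$. If $\{B^jx\}\in I$, then modulo $1$ the point $a_{j,s}x$ lies in one of the arcs
$$\frac{z+I}{d_s},\qquad z=0,1,\dots,d_s-1.$$
Each of these has length $B^{-k}/d_s$. Their union can therefore be covered by
$$d_s\Big\lceil\frac{B^{-k}}{2\delta d_s}\Big\rceil\leqslant\frac{B^{-k}}{2\delta}+B^2=(1+o(1))\frac{B^{-k}}{2\delta}$$
closed arcs of radius $\delta$, where we used \eqref{eq:parameters}. For the centre $\theta$ of each such arc, add the pair $(a_{j,s},\theta)$ to our list.

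By Lemma \ref{lem:mark}, the resulting list is a shifted $\delta$-cover. Since $T/b\to\infty$, it follows from \eqref{eq:parameters} and \eqref{eq:b} that the number of times any one speed occurs is at most
$$(1+o(1))\frac Tb\cdot\frac{B^{-k}}{2\delta}=\frac{1+o(1)}{2e\,\delta kb}=(1+o(1))\frac{\log R}{2e\,\delta\ell}=(1+o(1))\frac r{1+\gamma}.$$
This is at most $r$ when $r$ is large. Once the list is sorted by speed, two entries that are $r$ places apart have different speeds, and so their ratio is at least $R$.
\end{proof}

\section{Separating the speeds}

We now prove Proposition \ref{prop:split}. The following lemma builds several covering systems at once from a shared supply of moduli, by refining residue classes one prime at a time. Such refinement is a standard way to construct covering systems with repeated moduli; compare \cite{ffkpy}.

\begin{lemma}\label{lem:systems}
Let $M,N,r,y$ and $\mathcal S$ be as in Proposition \ref{prop:split}, and assume \eqref{eq:capacity}. Then there are $M$ partitions of $\mathbf{Z}$ into residue classes with moduli in $\mathcal S$, such that each modulus is used at most $r$ times in all the partitions together.
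\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of $y$-smooth integers in $[1,2N]$. Write $P(f)$ for the largest prime factor of $f>1$. We turn $\mathcal D$ into a tree with root $1$ by declaring $f$ to be a child of $f/P(f)$. Starting from the leaves, define
\begin{equation}\label{eq:recursion}
c(d):=r\,\mathbf{1}_{\mathcal S}(d)+\sum_{f\text{ child of }d}\Big\lfloor\frac{c(f)}{P(f)}\Big\rfloor.
\end{equation}

We claim the following for each $d\in\mathcal D$. Given any list of at most $c(d)$ residue classes modulo $d$, with repetitions allowed, each of them can be partitioned into residue classes whose moduli lie in $\mathcal S$ and in the subtree rooted at $d$, in such a way that every modulus is used at most $r$ times in total.

Assume the claim for the children of $d$. If $d\in\mathcal S$, keep up to $r$ of the given classes as they are. By \eqref{eq:recursion}, we can hand out the remaining classes so that each child $f$ receives at most $\lfloor c(f)/P(f)\rfloor$ of them. A class modulo $d$ splits into $P(f)$ classes modulo $f$. So $f$ is left with at most $c(f)$ classes modulo $f$, to which the induction hypothesis applies. Different children have disjoint subtrees, and the claim follows.

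It remains to show that $c(1)\geqslant M$. If $f$ is a child of $d$, then $dP(f)=f$ and $1/d\leqslant y/f$. Hence \eqref{eq:recursion} gives
$$\frac{c(d)}d\geqslant\frac{r\,\mathbf{1}_{\mathcal S}(d)}d+\sum_{f\text{ child of }d}\Big(\frac{c(f)}f-\frac yf\Big).$$
Sum this over $d\in\mathcal D$. Every $f\in\mathcal D\setminus\{1\}$ has exactly one parent, so the terms $c(f)/f$ cancel, and we obtain
$$c(1)\geqslant r\sum_{d\in\mathcal S}\frac1d-y\sum_{f=2}^{2N}\frac1f\geqslant r\sum_{d\in\mathcal S}\frac1d-y\log(2N)\geqslant M.$$
The lemma is the claim for $d=1$, applied to $M$ copies of $\mathbf{Z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Fix a speed $2^i$ of the given cover. It occurs in at most $M$ pairs $(2^i,\theta)$, and we assign to each of them its own partition from Lemma \ref{lem:systems}. Replace the pair $(2^i,\theta)$ by the pairs
$$\Big(\frac{2^i}d,\frac{\theta+z_0}d\Big),$$
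one for each class $z_0\bmod d$ of the assigned partition. Do this for every $i$.

To check the covering property, let $x\in\mathbf{R}$. There are an original pair $(2^i,\theta)$ and an integer $z$ with $|2^ix-\theta-z|\leqslant\delta$. Let $z_0\bmod d$ be the class of the assigned partition that contains $z$. Then
$$\Big\lVert\frac{2^i}dx-\frac{\theta+z_0}d\Big\rVert_{\To}\leqslant\frac{|2^ix-\theta-z|}d\leqslant\frac\delta N.$$
So the new list is a shifted $(\delta/N)$-cover.

To check lacunarity, note that $2^{i-1}/N\leqslant2^i/d\leqslant2^i/(N+1)$ for $d\in\mathcal S$. Two new speeds with different values of $i$ therefore differ by a factor of at least $1+\frac1N$. Two with the same $i$ and different $d$ differ by a factor of at least $1+\frac1{2N}$. In particular, a new speed determines $i$ and $d$, so it occurs at most $r$ times by Lemma \ref{lem:systems}. Hence the new cover is $(r,1+\frac1{2N})$-lacunary.
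\end{proof}

\appendix
\section*{Appendix}

We give the local lemma argument of Peres and Schlag \cite{ps}, using a discretisation that is fine enough to keep the sharp constant.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\gamma\in(0,1)$, and put
$$\delta:=\frac{\log R}{2e(1+\gamma)^3\,r\log r},\qquad p:=2(1+\gamma)^2\delta,\qquad D:=r\Big\lceil\frac{\log(2/(\gamma^2\delta))}{\log R}\Big\rceil.$$
Then $D=(1+o(1))r\log r/\log R$. So for large $r$ we have $D\geqslant2$, $\delta<1/4$ and $epD\leqslant1$. Let $V=\{v_1<\dots<v_n\}$ be $(r,R)$-lacunary. Since $\gamma$ is arbitrary, it suffices to prove that $\ML(V)\geqslant\delta$.

Let $\ell_j$ be the power of two in $(\gamma\delta/(2v_j),\gamma\delta/v_j]$, and note that $\ell_1\geqslant\ell_2\geqslant\cdots$. Let $E_j$ be the union of the half-open dyadic subintervals of $[0,1)$ of length $\ell_j$ that contain a point $t$ with $\nm{tv_j}\leqslant\delta$. Every $t\in E_j$ has $\nm{tv_j}\leqslant(1+\gamma)\delta$, so $|E_j|\leqslant p$. An interval $J$ can be covered by at most $v_j|J|+1$ intervals of length $1/v_j$, and hence
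\begin{equation}\label{eq:local}
|E_j\cap J|\leqslant2(1+\gamma)\delta\Big(|J|+\frac1{v_j}\Big)\leqslant p|J|\qquad\text{whenever }|J|\geqslant\frac1{\gamma v_j}.
\end{equation}

Put $S_j:=[0,1)\setminus(E_1\cup\dots\cup E_j)$, with $S_j:=[0,1)$ for $j\leqslant0$. If $j>D$, then lacunarity gives $v_{j-D}\leqslant\gamma^2\delta v_j/2$. So $S_{j-D}$ is a disjoint union of dyadic intervals of length $\ell_{j-D}\geqslant1/(\gamma v_j)$, and \eqref{eq:local} shows that $|E_j\cap S_{j-D}|\leqslant p|S_{j-D}|$. The same inequality holds for $j\leqslant D$, because $|E_j|\leqslant p$. As $S_{j-1}\subset S_{j-D}$, we conclude that
$$|S_j|\geqslant|S_{j-1}|-p|S_{j-D}|\qquad(1\leqslant j\leqslant n).$$

We now show by induction that $|S_j|\geqslant(1-1/D)|S_{j-1}|$ for all $j\leqslant n$. This is trivial for $j\leqslant0$. If it holds for all indices below $j$, then
$$|S_{j-D}|\leqslant(1-1/D)^{-(D-1)}|S_{j-1}|\leqslant e|S_{j-1}|,$$
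and so $|S_j|\geqslant(1-ep)|S_{j-1}|\geqslant(1-1/D)|S_{j-1}|$. It follows that $S_n$ has positive measure. Any $t\in S_n$ satisfies $\nm{tv}>\delta$ for all $v\in V$.
\end{proof}

\end{document}
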